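\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Alignment by Orders of Vanishing: Degrees of Freedom of Multi-Antenna Broadcast With Common Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fading broadcast channel with $M$ transmit antennas, $K>M$ single-antenna receivers, perfect channel knowledge, and an independent message for every subset of the receivers. We determine the degrees of freedom region with all $2^K-1$ messages in two cases. The first is $M=2$ and any $K$, when the rate of a message depends only on how many receivers want it. The second is any $M$ and $K\leq M+2$, with arbitrary rates. Both follow from a general inner bound, which has one inequality for each polynomial in the channel coefficients. The inequalities given by the $M\times M$ minors alone form an outer bound, and in the two cases they imply all the others. The achievability proof builds beamformers from polynomials that vanish to prescribed orders where the channel loses rank.
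\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, common message, degrees of freedom, interference alignment.
\end{IEEEkeywords}

\section{Introduction}

A transmitter with several antennas can serve many receivers at once in two ways. It can steer different messages toward different receivers, and it can let several receivers decode the same message. The first is well understood, since the capacity region with private messages is known for any number of receivers \cite{WSS}. With two receivers the combination is also understood, both in degrees of freedom (DoF) \cite{EU} and in capacity \cite{GN}.

With $K$ receivers there can be a message for each of the $2^K-1$ nonempty subsets. What is the DoF region then? If the number of antennas $M$ is at least $K$, zero-forcing removes all interference. If $M<K$, a beam can be nulled at only $M-1$ receivers, so a message that is unwanted by $M$ or more receivers must cause interference. Since the groups overlap, signals that should collapse into a small space at one receiver must remain separable at another.

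Cao and Tao \cite{CT} posed this problem in connection with coded caching. For single-antenna receivers their bounds meet when $M=1$ or $M\geq K$, and otherwise leave a gap of up to a factor $M$. Xu, Tao and Liu \cite{XTL} gave achievable DoF for the case of one message per $j$-subset, all of the same rate. Hachem, Niesen and Diggavi \cite{HND} solved that case when the antennas cannot cooperate. Disjoint groups correspond to the compound broadcast channel \cite{WSK,GJW,MA}, and general demands in interference networks were treated in \cite{KRWY}.

In this work we determine the region for two antennas and any number of receivers under symmetric rates, and for $K\leq M+2$ under arbitrary rates. For instance, suppose that $M=2$, that $K$ is large, and that every subset containing a fraction $\theta$ of the receivers has a message. The schemes in \cite{XTL,HND} deliver $2/(1+\theta)$ DoF in total. We show that the optimum is $2/(1+\theta^2)$.

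As in the alignment scheme of Cadambe and Jafar \cite{CJ}, our beamformers are polynomials in the channel coefficients. The difference is that we discard the bulk of a polynomial space by interpolation and use only its increments. Interference occupies the increment obtained by raising a degree, and a message occupies the increment obtained by lowering an order of vanishing. An exponentially weighted sum puts these increments in any desired proportion, unless some polynomial vanishes to a high order relative to its degrees. This alternative is an elementary analogue of the duality between movable curves and effective divisors \cite{BDPP,BFJ}. To rule out such polynomials for two antennas, we adapt an argument of Keel and McKernan \cite{KM} on symmetric divisors of the moduli space $\overline{M}_{0,n}$. No theorem from these three works is assumed.

\section{Problem Definition and Preliminaries}

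Let $2\leq M<K$ and $r=K-M$. The letters $\A,\B,\C,\T$ denote nonempty subsets of $\{1,\ldots,K\}$, and $\A^c$ is the complement of $\A$. At time $t$, receiver $k$ observes
\begin{align}
Y_k(t)=h_k(t)X(t)+Z_k(t),
\end{align}
where $X(t)\in\mathbb{C}^M$ and $h_k(t)$ is row $k$ of the $K\times M$ matrix $H(t)$. All channel entries and noise samples are independent $\mathcal{CN}(0,1)$ variables, and every terminal knows $H(t)$ at time $t$. The messages $W_\A$ are uniform, and are independent of each other and of the channel. Receiver $k$ wants $\W_k=\{W_\A:k\in\A\}$.

\begin{definition}
A code of length $n$ and rates $(R_\A)$ has messages $W_\A\in\{1,\ldots,\lceil 2^{nR_\A}\rceil\}$. Its input $X(t)$ is a function of the messages and $H(1),\ldots,H(t)$, subject to $\sum_t\mathbb{E}\|X(t)\|^2\leq nP$. Receiver $k$ estimates $\W_k$ from $(Y_k^n,H^n)$. The rates are achievable if there are codes whose error probability tends to zero as $n\to\infty$.
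\end{definition}

\begin{definition}
The DoF region $\D$ is the closure of the set of non-negative vectors $d=(d_\A)$ for which some achievable rates satisfy $\liminf_{P\to\infty}R_\A(P)/\log P\geq d_\A$ for all $\A$.
\end{definition}

We next regard the entries of $H$ as indeterminates. A \emph{form} is a polynomial $F\in\mathbb{C}[H]$ that is homogeneous in each row, and $\deg_kF$ is its degree in $h_k$. For $|\C|=M$, the minor $\Delta_\C=\det H_\C$ on the rows in $\C$ is a form. For $|\A|\leq r$, define
\begin{align}
\cL_\A=\{H\in\mathbb{C}^{K\times M}:\ \operatorname{rank}H_{\A^c}<M\}.
\end{align}
These are the exceptional channels on which $W_\A$ could be nulled at every receiver that does not want it.

\begin{definition}
The order of a polynomial $F$ at a point is the lowest degree in its Taylor expansion there. For $|\A|\leq r$, $\ord_\A F$ is the minimum order of $F$ over the points of $\cL_\A$, with $\ord_\A0=\infty$.
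\end{definition}

The following facts are proved in the Appendix.

\begin{lemma}\label{lem:ord}
(i) $\ord_\A(F+G)\geq\min(\ord_\A F,\ord_\A G)$, and $\ord_\A(FG)=\ord_\A F+\ord_\A G$.

(ii) $\ord_\A\Delta_\C$ equals $1$ if $\A\cap\C=\emptyset$, and equals $0$ otherwise.
\end{lemma}

\section{Main Results}

For a vector $d$, define the room left for interference at receiver $k$ as
\begin{align}
\iota_k=1-\sum_{\A\ni k}d_\A .
\end{align}
Let $\D_{\rm out}$ be the set of $d\geq0$ with all $\iota_k\geq0$ and
\begin{align}
\sum_{\A:\A\cap\C=\emptyset}d_\A\leq\sum_{k\in\C}\iota_k\qquad\text{for every $\C$ with }|\C|=M.\label{eq:out}
\end{align}
Let $\D_{\rm in}$ be the set of $d\geq0$ with all $\iota_k\geq0$ and
\begin{align}
\sum_{\A:|\A|\leq r}d_\A\ord_\A F\leq\sum_{k=1}^K\iota_k\deg_kF\qquad\text{for every nonzero form }F.\label{eq:in}
\end{align}
By Lemma \ref{lem:ord}, (\ref{eq:out}) is the case $F=\Delta_\C$ of (\ref{eq:in}).

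\begin{theorem}\label{thm:general}
For all $M$ and $K$, we have $\D_{\rm in}\subseteq\D\subseteq\D_{\rm out}$.
\end{theorem}

The two bounds meet in the following cases.

\begin{theorem}\label{thm:two}
Let $M=2$ and $K\geq3$, and suppose that $d_\A=\delta_{|\A|}\geq0$ for all $\A$. Then $d\in\D$ if and only if
\begin{align}
\sum_{j=1}^K\left[\binom{K-1}{j-1}+\frac12\binom{K-2}{j}\right]\delta_j\leq1.\label{eq:sym}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:corank}
If $K\leq M+2$, then $\D=\D_{\rm out}$. More generally, for all $M$ and $K$, a vector with $d_\A=0$ whenever $1<|\A|<K-M$ belongs to $\D$ if and only if it belongs to $\D_{\rm out}$.
\end{theorem}

\textit{Example:} Let $M=2$, with one message of equal rate for each $j$-subset. By Theorem \ref{thm:two}, the largest total DoF is
\begin{align}
\left(\frac jK+\frac{(K-j)(K-j-1)}{2K(K-1)}\right)^{-1}.
\end{align}
For $j=1$ and $j\geq K-2$ this value was achieved in \cite{XTL}. For $2\leq j\leq K-3$, the formula in \cite{XTL} gives $\max\{2K/(K+j),(j+1)/j\}$. The first such case is $K=5$ and $j=2$, where the optimum is $20/11$ and the earlier value is $3/2$.

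\textit{Example:} Let $M=2$ and $K=4$. By Theorem \ref{thm:corank}, the region for all fifteen messages is described by non-negativity, the four conditions $\iota_k\geq0$, and the six permutations of
\begin{align*}
d_{\{3\}}+d_{\{4\}}+d_{\{3,4\}}\leq\iota_1+\iota_2 .
\end{align*}

We do not determine $\D$ in the remaining cases, where the two bounds can differ. For instance, let $M=3$ and $K=6$, with DoF $\delta$ for each pair of receivers and no other messages. Then (\ref{eq:out}) allows $\delta\leq1/6$. The determinant that tests whether six points lie on a conic has degree two in each point and vanishes when four are collinear, so (\ref{eq:in}) requires $\delta\leq4/25$. The bounds are always within a factor $2-1/M$, as shown at the end of Section \ref{sec:tight}.

\section{Proof of the Forward Part for Theorem \ref{thm:general}}

We first reduce achievability to a statement about polynomials. We then construct a family of schemes, and finally combine them in the right proportions.

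\subsection{Alignments}

\begin{definition}
An \emph{alignment} of type $\big((u_k);(n_\A)\big)$ consists of beams $x_{\A,i}\in\mathbb{C}[H]^M$, $1\leq i\leq n_\A$, and linear spaces $\cU_k\subset\mathbb{C}[H]$ of dimension $u_k$, such that for every $k$:
\begin{itemize}
\item[(i)] $h_kx_{\A,i}\in\cU_k$ whenever $k\notin\A$;
\item[(ii)] the polynomials $h_kx_{\A,i}$ with $k\in\A$ are linearly independent over $\mathbb{C}$ modulo $\cU_k$.
\end{itemize}
The closed convex cone generated by all types is denoted $\cK$.
\end{definition}

\textit{Example:} Let $M=2$, and scale the rows to $h_k=(1,\lambda_k)$. Denominators can be cleared afterwards. For each $\A$ with $\A^c=\{k,l,m\}$, take the beam
\begin{align*}
x_\A=(-\lambda_k\lambda_l\lambda_m,\ \lambda_k\lambda_l+\lambda_k\lambda_m+\lambda_l\lambda_m)^{\sf T}.
\end{align*}
Then $h_kx_\A=\lambda_k^2(\lambda_l+\lambda_m)$. Thus the $\binom{K-1}{2}$ unwanted streams at receiver $k$ lie in the span of the $K-1$ polynomials $\lambda_k^2\lambda_l$, $l\neq k$. Setting $\lambda_k=0$ annihilates this span and turns the wanted streams into distinct monomials, so (ii) holds.

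The next lemma is routine, and is proved in the Appendix.

\begin{lemma}\label{lem:cone}
If $(u;d)\in\cK$ and $u_k+\sum_{\A\ni k}d_\A=1$ for all $k$, then $d\in\D$.
\end{lemma}

Given $M-1$ row vectors, their \emph{cofactor vector} is the column $v$ such that $hv$ is the determinant formed by $h$ and these rows, for every row vector $h$.

Messages with $|\A|>r$ can be zero-forced. Complete the rows in $\A^c$ to $M-1$ rows with constant vectors, chosen so that the cofactor vector $v$ is nonzero. Then $h_kv=0$ for $k\notin\A$. For $k\in\A$ we have $h_kv\neq0$, because $v$ does not involve $h_k$. Writing $e_\A$ and $e_k$ for unit vectors, we obtain
\begin{align}
(0;e_\A)\in\cK\qquad\text{for }|\A|>r.\label{eq:zf}
\end{align}

\subsection{Alignments From Increments of Polynomial Spaces}

Fix a family $\cM$ of sets of size at most $r$. For $a\in\mathbb{Z}^K$ and $m\in\mathbb{Z}^{\cM}$, let $\cP(a,m)$ consist of zero and all forms $F$ with
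\begin{align*}
\deg_kF=a_k\ \text{ for all }k,\qquad\ord_\A F\geq m_\A\ \text{ for all }\A\in\cM.
\end{align*}
This is a finite-dimensional linear space, which is zero if some $a_k<0$. Let $p(a,m)$ be its dimension.

For each $\A\in\cM$, fix $M-1$ rows in $\A^c$. Let $b_\A\in\{0,1\}^K$ be their indicator vector and $v_\A$ their cofactor vector. Then $h_kv_\A$ is either zero or, up to sign, a minor with degrees $b_\A+e_k$. By Lemma \ref{lem:ord},
\begin{align}
\ord_\A(h_kv_\A)\geq1\ \text{ for }k\notin\A,\qquad\ord_\A(h_kv_\A)=0\ \text{ for }k\in\A.\label{eq:cof}
\end{align}

\begin{lemma}\label{lem:layer}
For every $(a,m)$ there is an alignment with
\begin{align}
u_k&=p(a+e_k,m)-p(a,m),\label{eq:u}\\
n_\A&=p(a-b_\A,m-e_\A)-p(a-b_\A,m),\qquad\A\in\cM,\label{eq:n}
\end{align}
and $n_\A=0$ for $\A\notin\cM$.
\end{lemma}

\begin{IEEEproof}
Let $p=p(a,m)$. Matrices with no zero entry are dense, so we can choose $p$ of them, $H_1,\ldots,H_p$, such that the map
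\begin{align*}
{\rm ev}:G\mapsto(G(H_1),\ldots,G(H_p))
\end{align*}
is a bijection from $\cP(a,m)$ to $\mathbb{C}^p$. Let $\cU_k$ be the kernel of ${\rm ev}$ on $\cP(a+e_k,m)$. The latter space contains $h_{k1}\cP(a,m)$, which ${\rm ev}$ maps onto $\mathbb{C}^p$. Hence $\cU_k$ has the dimension (\ref{eq:u}).

For $\A\in\cM$, let $\mathcal{Q}_\A$ be a complement of $\cP(a-b_\A,m)$ in $\cP(a-b_\A,m-e_\A)$. Its dimension is (\ref{eq:n}). For $F\in\mathcal{Q}_\A$, let $y_\A(F)$ be the unique vector in $\cP(a,m)^M$ that agrees with $Fv_\A$ at $H_1,\ldots,H_p$, and put
\begin{align}
x_\A(F)=Fv_\A-y_\A(F).
\end{align}
This is linear in $F$. The beams for $\A$ are its values on a basis of $\mathcal{Q}_\A$. For every $k$, we have $h_ky_\A(F)\in\cP(a+e_k,m)$ and ${\rm ev}(h_kx_\A(F))=0$.

To check (i), let $k\notin\A$. By (\ref{eq:cof}), multiplying $F$ by $h_kv_\A$ raises its order along $\cL_\A$ to at least $m_\A$, and it lowers no other order. Thus $F\,h_kv_\A\in\cP(a+e_k,m)$, and so $h_kx_\A(F)\in\cU_k$.

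To check (ii), suppose that $\sum_{\A\ni k}h_kx_\A(F_\A)\in\cU_k$ with $F_\A\in\mathcal{Q}_\A$. Then
\begin{align*}
\sum_{\A\ni k}F_\A\,h_kv_\A\in\cP(a+e_k,m).
\end{align*}
Fix one set $\A$ in this sum. The whole sum has order at least $m_\A$ along $\cL_\A$, and so does every other term. Therefore $\ord_\A(F_\A\,h_kv_\A)\geq m_\A$, and (\ref{eq:cof}) gives $\ord_\A F_\A\geq m_\A$. Hence $F_\A\in\cP(a-b_\A,m)\cap\mathcal{Q}_\A=\{0\}$.
\end{IEEEproof}

\subsection{Combining the Alignments}

The dimensions $p(a,m)$ are hard to compute, but their values will not be needed.

\begin{IEEEproof}[Proof that $\D_{\rm in}\subseteq\D$]
Take a point of $\D_{\rm in}$ and multiply it by $1-\eta$, where $0<\eta<1$. Since $\D$ is closed, it suffices to achieve the resulting point $d$. The scaling makes each $\iota_k$ positive and does not decrease it, so
\begin{align}
\sum_{|\A|\leq r}d_\A\ord_\A F\leq(1-\eta)\sum_k\iota_k\deg_kF\label{eq:strict}
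\end{align}
for every nonzero form $F$. Let $\cM=\{\A:|\A|\leq r,\ d_\A>0\}$, and let $d_\cM$ agree with $d$ on $\cM$ and be zero elsewhere. Write $d\cdot m=\sum_{\A\in\cM}d_\A m_\A$. For $\epsilon>0$, define
\begin{align}
\rho(a,m)=e^{-\epsilon(\iota\cdot a-d\cdot m)},\qquad
\Phi=\sum_{a\in\mathbb{Z}^K}\sum_{m\in\mathbb{Z}^{\cM}}\rho(a,m)\,p(a,m).
\end{align}

We claim that $0<\Phi<\infty$. Positivity follows from $p(0,0)=1$. Let $m^+$ and $m^-$ be the positive and negative parts of $m$. If $p(a,m)>0$, then $a\geq0$, and (\ref{eq:strict}) gives $d\cdot m^+\leq(1-\eta)\,\iota\cdot a$. Consequently
\begin{align*}
\iota\cdot a-d\cdot m\ \geq\ \eta\,\iota\cdot a+d\cdot m^-\ \geq\ \frac\eta2\left(\iota\cdot a+d\cdot m^++d\cdot m^-\right).
\end{align*}
Thus $\rho$ decays exponentially in every coordinate on the support of $p$. Since $p(a,m)\leq\prod_k(a_k+1)^M$ there, the series converges.

Now multiply the type in Lemma \ref{lem:layer} by $\rho(a,m)/(\epsilon\Phi)$ and sum over all $(a,m)$. Shifting the indices of summation gives
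\begin{align}
\frac1{\epsilon\Phi}\sum_{a,m}\rho(a,m)\,u_k(a,m)&=\frac{e^{\epsilon\iota_k}-1}{\epsilon},\\
\frac1{\epsilon\Phi}\sum_{a,m}\rho(a,m)\,n_\A(a,m)&=e^{-\epsilon\,\iota\cdot b_\A}\,\frac{e^{\epsilon d_\A}-1}{\epsilon},\qquad\A\in\cM.
\end{align}
The resulting vector lies in $\cK$, and it tends to $(\iota;d_\cM)$ as $\epsilon\to0$. Adding multiples of (\ref{eq:zf}) gives $(\iota;d)\in\cK$. Lemma \ref{lem:cone} then shows that $d\in\D$.
\end{IEEEproof}

\section{Proof of the Converse Part for Theorem \ref{thm:general}}

The argument is of the kind used for the compound channel in \cite{WSK}. It rests on the fact that any $M$ outputs determine the others up to noise.

\begin{IEEEproof}[Proof that $\D\subseteq\D_{\rm out}$]
Every entropy below is conditioned on $H^n$. The symbol $\lesssim$ means $\leq$ up to a term $n(c+\epsilon_n)$, where $c$ does not depend on $P$, and $\epsilon_n\to0$.

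The Gaussian maximum entropy bound, the inequality $1+xy\leq(1+x)(1+y)$ and Jensen's inequality give $h(Y_k^n)\lesssim n\log(1+P)$. By Fano's inequality,
\begin{align}
n\sum_{\A\ni k}R_\A\lesssim n\log(1+P)-h(Y_k^n|\W_k).\label{eq:c1}
\end{align}
The last entropy is at least $h(Z_k^n)>0$, which proves $\iota_k\geq0$.

Fix $\C$ with $|\C|=M$, and let $\W_\C=\bigcup_{k\in\C}\W_k$. The messages outside $\W_\C$ can be decoded from the $K$ outputs together, so
\begin{align}
n\sum_{\A\cap\C=\emptyset}R_\A
&\stackrel{(a)}{\lesssim}h(Y_1^n,\ldots,Y_K^n|\W_\C)\notag\\
&\stackrel{(b)}{\leq}\sum_{k\in\C}h(Y_k^n|\W_k)+\sum_{l\notin\C}h(Y_l^n|Y_\C^n)
\stackrel{(c)}{\lesssim}\sum_{k\in\C}h(Y_k^n|\W_k).\label{eq:c2}
\end{align}
Here (a) is Fano's inequality with the noise entropy dropped, and (b) is the chain rule with some conditioning removed. For (c), at each time we have
\begin{align*}
Y_l-h_lH_\C^{-1}Y_\C=Z_l-h_lH_\C^{-1}Z_\C,
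\end{align*}
so $h(Y_l^n|Y_\C^n)\leq n\,\mathbb{E}\log\pi e(1+\|h_lH_\C^{-1}\|^2)$. This expectation is finite, because the entries of $h_lH_\C^{-1}$ are ratios of Gaussian determinants, whose moduli have integrable logarithms.

Add (\ref{eq:c2}) to the sum of (\ref{eq:c1}) over $k\in\C$. Dividing by $n\log P$, and letting first $n$ and then $P$ tend to infinity, gives (\ref{eq:out}).
\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:corank}}\label{sec:tight}

By Theorem \ref{thm:general}, it remains to show that (\ref{eq:out}) implies (\ref{eq:in}) in the two cases. Throughout this section $F$ is a nonzero form and $a_k=\deg_kF$.

\subsection{Two Antennas and Symmetric Rates}

Let $M=2$. Substituting $h_k=(1,\lambda_k)$ in $F$ gives a nonzero polynomial $f(\lambda_1,\ldots,\lambda_K)$ of degree at most $a_k$ in $\lambda_k$. For any set $\C$, let $m_\C$ be the minimum order of $f$ on the subspace where the $\lambda_k$ with $k\in\C$ are all equal. Equivalently, $m_\C$ is the largest $m$ such that $f$ lies in the $m$-th power of the ideal generated by $\{\lambda_k-\lambda_l:k,l\in\C\}$. In particular, $m_\C=0$ when $|\C|=1$. The substitution maps the subspace for $\A^c$ into $\cL_\A$, and therefore
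\begin{align}
\ord_\A F\leq m_{\A^c}.\label{eq:dehom}
\end{align}

The next lemma is the test-curve inequality behind the argument in \cite{KM}, written for polynomials. It counts the zeros of $f$ met by a cluster of points as it moves past the other points.

\begin{lemma}\label{lem:cluster}
For every set $\C$,
\begin{align}
\sum_{l\notin\C}\left(m_{\C\cup\{l\}}-m_\C\right)\leq\sum_{k\in\C}a_k-2m_\C.\label{eq:cluster}
\end{align}
\end{lemma}

\begin{IEEEproof}
Write $m=m_\C$ and $\alpha=\sum_{k\in\C}a_k$. Substituting $\lambda_k=t+\epsilon z_k$ for $k\in\C$ gives
\begin{align*}
f=\epsilon^m\varphi(t,z,\lambda_{\C^c})+O(\epsilon^{m+1}),
\end{align*}
where $\varphi$ is a nonzero polynomial, homogeneous of degree $m$ in $z$. We bound its degree in $t$ from both sides.

Fix $l\notin\C$. The polynomial $f$ is a sum of multiples of products of $m_{\C\cup\{l\}}$ factors of the type
\begin{align*}
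\lambda_k-\lambda_l=(t-\lambda_l)+\epsilon z_k,\qquad k\in\C.
\end{align*}
Taking the coefficient of $\epsilon^m$ shows that $t-\lambda_l$ divides $\varphi$ at least $m_{\C\cup\{l\}}-m$ times. These factors are coprime for different $l$, so $\deg_t\varphi$ is at least the left side of (\ref{eq:cluster}).

Next let $f^*$ be the polynomial obtained from $f$ by replacing $\lambda_k$ with $1/\lambda_k$ for $k\in\C$ and multiplying by $\prod_{k\in\C}\lambda_k^{a_k}$. For $t\neq0$,
\begin{align*}
\frac1{t+\epsilon z_k}=\frac1t-\frac{\epsilon z_k}{t^2}+O(\epsilon^2).
\end{align*}
Under the same substitution, the coefficient of $\epsilon^m$ in $f^*$ is therefore
\begin{align*}
(-1)^mt^{\alpha-2m}\varphi(1/t,z,\lambda_{\C^c}).
\end{align*}
This must be a polynomial in $t$, so $\deg_t\varphi\leq\alpha-2m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:two}]
Under symmetric rates every $\iota_k$ equals $\iota=1-\sum_j\binom{K-1}{j-1}\delta_j$. Condition (\ref{eq:out}) becomes
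\begin{align}
\sum_j\binom{K-2}{j}\delta_j\leq2\iota,\label{eq:symout}
\end{align}
which is (\ref{eq:sym}). This proves necessity. For sufficiency assume (\ref{eq:symout}), which also gives $\iota\geq0$.

Let $\bar a$ be the average of the $a_k$, and let $\bar m_c$ be the average of $m_\C$ over the sets of size $c$. Averaging (\ref{eq:cluster}) over these sets yields
\begin{align}
(K-c)\,\bar m_{c+1}\leq c\,\bar a+(K-c-2)\,\bar m_c.\label{eq:rec}
\end{align}
We claim that
\begin{align}
\bar m_c\leq\frac{c(c-1)}{2(K-1)}\,\bar a,\qquad1\leq c\leq K-1.\label{eq:avg}
\end{align}
This holds for $c=1$. Suppose that it holds for some $c\leq K-2$. The coefficient $K-c-2$ in (\ref{eq:rec}) is then non-negative, so
\begin{align*}
(K-c)\,\bar m_{c+1}\leq\frac{c\,\bar a\,[2(K-1)+(K-c-2)(c-1)]}{2(K-1)}=\frac{(K-c)\,c(c+1)}{2(K-1)}\,\bar a,
\end{align*}
which completes the induction.

For $1\leq j\leq K-2$, apply (\ref{eq:dehom}) and (\ref{eq:avg}) with $c=K-j$ to obtain
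\begin{align*}
\sum_{|\A|=j}\ord_\A F\leq\binom Kc\bar m_c\leq\frac12\binom{K-2}{j}\sum_{k=1}^Ka_k.
\end{align*}
Multiplying by $\delta_j$, summing over $j$ and using (\ref{eq:symout}) gives (\ref{eq:in}). Hence $d\in\D_{\rm in}\subseteq\D$.
\end{IEEEproof}

\subsection{Any Number of Antennas and Arbitrary Rates}

For general $M$ we count the zeros of $F$ along a line of channel matrices.

\begin{lemma}\label{lem:line}
Let $H$ be a matrix with $F(H)\neq0$, and let $v_1,\ldots,v_M$ be a basis of $\mathbb{C}^M$. Let $\T$ and $\A_1,\ldots,\A_M$ be sets with $|\A_i|\leq r$, such that $h_lv_i=0$ whenever $l\notin\T\cup\A_i$. Then
\begin{align}
\sum_{i=1}^M\ord_{\A_i}F\leq\sum_{l\in\T}a_l.
\end{align}
\end{lemma}

\begin{IEEEproof}
Define $H^{(t)}$ by keeping the rows outside $\T$ fixed, and setting $h^{(t)}_lv_i=(1-t/i)\,h_lv_i$ for $l\in\T$ and all $i$. Then $F(H^{(t)})$ is a polynomial in $t$ of degree at most $\sum_{l\in\T}a_l$, and it is nonzero at $t=0$. At $t=i$ every row outside $\A_i$ annihilates $v_i$, so $H^{(i)}\in\cL_{\A_i}$. The polynomial thus vanishes at $t=i$ to order at least $\ord_{\A_i}F$.
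\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:corank}]
Let $d\in\D_{\rm out}$ have $d_\A=0$ for $1<|\A|<r$. This is no restriction when $K\leq M+2$.

The factors of a form are forms, and both sides of (\ref{eq:in}) are additive over products. We may therefore assume that $F$ is irreducible. If $F$ is a constant multiple of a minor $\Delta_\C$, then (\ref{eq:in}) is (\ref{eq:out}). Otherwise $\ord_\A F=0$ for $|\A|=r$, because $\cL_\A$ is then the zero set of the irreducible polynomial $\Delta_{\A^c}$, which does not divide $F$. Only private messages remain. With $d_k=d_{\{k\}}$ and $\mu_k=\ord_{\{k\}}F$, we must prove
\begin{align}
\sum_kd_k\mu_k\leq\sum_k\iota_ka_k.\label{eq:goal}
\end{align}

Let $\mu^*=\mu_{k^*}$ be the largest $\mu_k$. Choose $H$ at which $F$ and all the minors $\Delta_\C$ are nonzero, and let $|\T|\geq r$. The at most $M$ rows outside $\T$ are linearly independent. Extend them to a basis and take the dual basis. Attach the set $\{k\}$ to the vector dual to $h_k$, for each $k\notin\T$, and attach $\{k^*\}$ to each of the other $|\T|-r$ vectors. Lemma \ref{lem:line} gives
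\begin{align}
\sum_{k\notin\T}\mu_k+(|\T|-r)\mu^*\leq\sum_{k\in\T}a_k.\label{eq:T}
\end{align}

We now average these inequalities. Let $\B$ index $r$ largest values of $\iota_k+d_k$, and let $\Lambda\geq0$ be the smallest of these $r$ values. Put $\tau_k=\min(\iota_k,\Lambda)$. Then
\begin{align}
\sum_k\min(\tau_k,\Lambda-d_k)=\sum_k\min(\iota_k,\Lambda-d_k)=r\Lambda-\sum_{k\in\B}d_k+\sum_{k\notin\B}\iota_k\geq r\Lambda,\label{eq:level}
\end{align}
where the last step follows from (\ref{eq:out}) with $\C=\B^c$. In particular, $\tau$ lies in the polytope
\begin{align*}
\Big\{\tau\in[0,\Lambda]^K:\ \sum_k\tau_k\geq r\Lambda\Big\}.
\end{align*}
Since $r$ is an integer, the vertices of this polytope are $\Lambda$ times the indicator vectors of the sets $\T$ with $|\T|\geq r$. Taking the corresponding convex combination of (\ref{eq:T}), multiplied by $\Lambda$, gives
\begin{align}
\sum_k(\Lambda-\tau_k)\mu_k+\Big(\sum_k\tau_k-r\Lambda\Big)\mu^*\leq\sum_k\tau_ka_k\leq\sum_k\iota_ka_k.\label{eq:mix}
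\end{align}
Let $\xi_k=\tau_k-\min(\tau_k,\Lambda-d_k)\geq0$. Then $d_k\leq(\Lambda-\tau_k)+\xi_k$, and (\ref{eq:level}) gives $\sum_k\xi_k\leq\sum_k\tau_k-r\Lambda$. Hence $\sum_kd_k\mu_k$ is at most the left side of (\ref{eq:mix}), which proves (\ref{eq:goal}).
\end{IEEEproof}

Lemma \ref{lem:line} also bounds the gap in the remaining cases. Taking $\T=\A^c$ and every $\A_i=\A$ gives $M\ord_\A F\leq\sum_{k\notin\A}a_k$. Thus a non-negative $d$ lies in $\D_{\rm in}$ whenever
\begin{align}
\sum_{\A\ni k}d_\A+\frac1M\sum_{\A\not\ni k}d_\A\leq1\qquad\text{for all }k.\label{eq:noncoop}
\end{align}
For equal-rate messages to all subsets of one size, this is the performance obtained without cooperation in \cite{HND}. Every $d\in\D_{\rm out}$ has $\sum_\A d_\A\leq M$ and $\sum_{\A\ni k}d_\A\leq1$, so the left side of (\ref{eq:noncoop}) is at most $2-1/M$. It follows that $\D_{\rm out}\subseteq(2-1/M)\,\D_{\rm in}$.

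\section{Conclusion}

We determined the DoF region of the multi-antenna broadcast channel with all common messages for two antennas under symmetric rates, and for $K\leq M+2$ under arbitrary rates. The forward proof reduces interference alignment to a bound on how strongly a single polynomial can vanish on the rank-deficient channels.

The region with arbitrary rates remains open for $K\geq M+3$, and so does its symmetric version when also $M\geq3$. The example of six points on a conic shows what must be decided there: either forms other than the minors give new converse bounds, or a better scheme can violate their inequalities.

\appendix[Proof of the Lemmas]

\begin{IEEEproof}[Proof of Lemma \ref{lem:ord}]
The inequality for sums holds at every point. For products, $\cL_\A$ consists of the matrices with $H_{\A^c}=UV$, where $U$ has $M-1$ columns. It is thus the image of an affine space under a polynomial map, and is irreducible. The points of $\cL_\A$ where a nonzero polynomial exceeds its minimum order form a proper algebraic subset. Hence nonzero $F$ and $G$ attain their minimum orders at a common point. Orders at a point add under multiplication, which proves (i).

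For (ii), suppose first that $\A\cap\C\neq\emptyset$. Let $H_\C$ be the identity and let all other rows be zero. This point lies in $\cL_\A$, and $\Delta_\C$ is nonzero there. Suppose next that $\A\cap\C=\emptyset$. Then $\Delta_\C$ vanishes on $\cL_\A$. Setting one row of the identity above to zero gives a point of $\cL_\A$ at which $\Delta_\C$ has order exactly one.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:cone}]
We first show that the sum of two types is a type. Multiply the beams and spaces of the second alignment by $h_{11}^L$, where $L$ exceeds the degree of every polynomial that occurs at a receiver in the first. At each receiver the spans arising from the two alignments then meet only in zero, so together they form an alignment. Consequently every point of $\cK$ is a limit of positive multiples of types.

It therefore suffices to show that an alignment achieves DoF $n_\A/N$ for each $\A$, where
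\begin{align*}
N=\max_k\Big(u_k+\sum_{\A\ni k}n_\A\Big).
\end{align*}
Take independent $\mathcal{CN}(0,P)$ symbols $s_{\A,i}$, and in the slots $t=1,\ldots,N$ send
\begin{align*}
X(t)=\beta(t)\sum_{\A,i}x_{\A,i}(H(t))\,s_{\A,i},\qquad
\beta(t)=\Big(1+\sum_{\A,i}\|x_{\A,i}(H(t))\|^2\Big)^{-1/2}.
\end{align*}
This meets the power constraint and uses only the current channel.

At receiver $k$, the wanted polynomials $h_kx_{\A,i}$ and a basis of $\cU_k$ form a list of $q\leq N$ linearly independent polynomials. The determinant of their values at $q$ matrices is a nonzero polynomial in those matrices. Their value vectors on $H(1),\ldots,H(N)$ are therefore linearly independent with probability one.

After dividing by $\beta(t)$, the receiver can thus extract each wanted symbol by a linear combination that removes all other symbols. The result is $s_{\A,i}$ plus Gaussian noise of variance $1/\gamma_{k,\A,i}$, where $\gamma_{k,\A,i}$ is almost surely positive and depends only on the channel. Coding each stream over independent blocks with one Gaussian codebook achieves any rate below
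\begin{align*}
\frac1N\min_{k\in\A}\mathbb{E}\log(1+\gamma_{k,\A,i}P).
\end{align*}
By Fatou's lemma, each stream carries at least $1/N$ DoF.
\end{IEEEproof}

\end{document}
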